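\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\newcommand{\mc}{\mathcal}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\pat}{\mathrm{pat}}
\newcommand{\lev}{\mathrm{lev}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Constructing tree grammars of asymptotically optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worst-case size of a smallest straight-line linear context-free tree grammar is determined up to a factor $1+o(1)$. For trees with $n$ nodes and $\sigma\ge3$ labels of rank at most $r$, this size is $o(n)$ if and only if $r=o(\log_\sigma n)$. In this whole range it equals $(1+o(1))\frac{\lfloor (r+2)^2/4\rfloor}{r}\cdot\frac{n}{\log_\lambda n}$, where $\lambda\in[\sigma-1,\sigma]$ is given explicitly. The same formula holds for every fixed ranked alphabet of maximal rank $r\ge2$ and growth rate $\lambda$. Thus, in contrast to strings, the counting bound is not attained: for binary trees it is missed by a factor of exactly two. Grammars of this size are computed in linear time and, alternatively, in logspace, also for unbounded $r$. In Chomsky normal form they have asymptotically optimal size and at the same time the optimal depth $O(r\log n/\log r)$. This sharpens a theorem of Ganardi, Hucke, Je\.z, Lohrey and Noeth.
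\end{abstract}

\section{Introduction}

\noindent
{\bf Grammar-based string compression.}
A straight-line program builds a string from letters by concatenations, and may reuse intermediate results. The worst case of this model is well understood. Over a fixed alphabet of $\sigma\ge2$ letters, the hardest strings of length $n$ need $(1+o(1))n/\log_\sigma n$ concatenations, and even the second-order term is known \cite{BB87,KK16}. For the upper bound one cuts the string into pieces slightly shorter than $\log_\sigma n$ and writes down every distinct piece once. Counting shows that nothing better is possible.

\medskip
\noindent
{\bf Grammar-based tree compression.}
The corresponding model for ranked trees is the \emph{tree straight-line program} (TSLP), a linear context-free tree grammar that derives one tree. Ganardi, Hucke, Je\.z, Lohrey and Noeth \cite{GHJLN} proved that every tree with $n$ nodes and $\sigma$ labels of constant rank has a TSLP of size $O(n/\log_\sigma n)$ and depth $O(\log n)$, which can be found in linear time or in logspace. For a general maximal rank $r$, their algorithm {\sf BU-Shrink} gives size $O(nr\log(\sigma+r)/\log n)$. Their algorithm {\sf TreeBiSection} gives depth $O(r\log n)$, at the price of a further factor $\log r$ in the size and of running time $O(rn\log n)$.

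In this paper we find the leading constant and the true dependence on the rank. Let $G(n,\sigma,r)$ be the largest size of a smallest TSLP for a tree with at most $n$ nodes and at most $\sigma$ labels, all of rank at most $r$. For $\sigma\ge3$ and $r\ge2$ put
\[
\rho_r=\frac{\lfloor (r+2)^2/4\rfloor}{r},\qquad
\lambda(\sigma,r)=\begin{cases}\sigma&\text{if } r\le\sigma,\\[1mm]
r\left(\frac{\sigma-1}{r-1}\right)^{1-1/r}&\text{if } r>\sigma.\end{cases}
\]
So $\rho_2=\rho_3=2$, $\rho_4=9/4$, $\rho_5=12/5$, and $\rho_r\sim r/4$. Our main result (Theorem~\ref{thm-main}) is
\begin{equation}\label{eq-main}
G(n,\sigma,r)=(1+o(1))\cdot\rho_r\cdot\frac{n}{\log_{\lambda(\sigma,r)}n}
\qquad\text{whenever } r=o(\log_\sigma n).
\end{equation}
Both $\sigma$ and $r$ may grow with $n$. The formula also holds for the trees over any fixed alphabet of maximal rank $r\ge2$, with $\lambda$ the exponential growth rate of the number of these trees. For unlabelled full binary trees, for instance, the worst case is $(2+o(1))n/\log n$.\footnote{Logarithms without a base are binary.}

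The range in \eqref{eq-main} is the whole range in which TSLPs have sublinear size, because
\[
G(n,\sigma,r)=\Theta\Big(\min\Big\{n,\frac{rn}{\log_\sigma n}\Big\}\Big)
\]
with absolute constants (Theorem~\ref{thm-theta}). For example, if $\sigma=3$ and $r\sim\log n/\log\log n$, then the bound of \cite{GHJLN} is $O(n)$, while the true value is $(\frac14+o(1))n/\log\log n$. For $\sigma\to\infty$ we also obtain the leading constant in the linear range, except when $n$ is within a constant factor of a fixed power of $\sigma$ (Theorem~\ref{thm-linear}).

All these upper bounds come from one algorithm, {\sf TreeCut}. It partitions the tree into almost the least possible number of connected parts with at most $k\approx\log_\lambda n$ nodes. A potential argument bounds this number by about $\rho_r n/k$. A negligible number of further cuts ensures that no part has too many holes, so that few distinct parts exist, and arranges the parts in a shallow hierarchy. For every $r$ the algorithm has a linear time and a logspace implementation. In Chomsky normal form its output has depth $O(r\log n/\log r)$, which is optimal.

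\medskip
\noindent
{\bf Lower bounds.}
There are $\lambda^{n-o(n)}$ trees of size at most $n$, and a symbol of a grammar of bounded rank carries at most about $\log n$ bits. Counting therefore suggests the value $n/\log_\lambda n$ and cannot explain the factor $\rho_r$. This factor arises because a tree, unlike a string, cannot always be cut into parts of equal size. Give a node $r$ subtrees, each slightly larger than $k/m$, such that any $m$ of them identify the node. A repeated part can then contain the node together with at most $m-1$ of the subtrees. So $r-m+2$ parts are spent on about $rk/m$ nodes, and the worst choice of $m$ gives $\rho_r$. Section~\ref{sec-lower} turns this into a bound for all TSLPs, whatever the ranks of their nonterminals.

\medskip
\noindent
{\bf Related work.}
For a fixed alphabet, a TSLP of size $O(n/\log n)$ and depth $O(\log n)$ can be computed in $\mathsf{TC}^0$ \cite{GL19}, and every TSLP can be balanced with a constant factor increase in size \cite{GJL21}. The bound $O(n/\log_\sigma n)$ also holds for top dags of unranked trees \cite{DG18,LRS17}. These results leave the constant factor open. Hucke, Lohrey and Seelbach Benkner \cite{HLS19} obtain an optimal leading term for a different measure, the length of a binary encoding of the TSLP.

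We use several known ideas. The scheme of small parts, a dictionary, and a balanced grammar on top is that of \cite{GHJLN}. The partitioning procedure is due to Kundu and Misra \cite{KM77}; what we need in addition is its exact worst case. Critical nodes go back to Gazit, Miller and Teng \cite{GMT88}, whose approach was applied to TSLPs in \cite{GL19}. Lemma~\ref{lem-parsing} is the tree version of Rytter's comparison of grammars with factorizations \cite{Ryt03}, and our hard trees are chosen as in Gilbert's bound for codes \cite{Gil52}. The quantity $r\log n/\log r$ is known from searching in trees with edge queries, see \cite{EKS16}.

\section{Computational models}

Running times refer to a RAM with words of $O(\log n)$ bits, and a node label is a number that fits into a word. We freely use that logspace computable functions are closed under composition. An asymptotic statement with several parameters is meant for every sequence of parameter values, with $n\to\infty$, that satisfies its hypotheses. In proving such a statement we may pass to subsequences.

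\section{Trees and Tree Straight-Line Programs}

We use the model of \cite{GHJLN}. Trees are rooted, ordered, and labelled with symbols of a finite ranked alphabet $\Sigma$. A node whose label has rank $d$ has $d$ children. Symbols of rank $0$ are \emph{constants}. A \emph{pattern} of rank $d\ge0$ is a tree in which $d$ leaves carry, from left to right, the parameters $x_1,\dots,x_d$. The \emph{size} $|s|$ of a pattern $s$ counts the nodes that are not parameters.

A TSLP $\mc G$ has ranked nonterminals, one of which is the start nonterminal and has rank $0$. Each nonterminal $A$ has exactly one rule $A\to s$, where $s$ is a pattern of the same rank over terminals and nonterminals. The rules are acyclic, so $\mc G$ derives a single tree. The size $|\mc G|$ is the sum of the sizes of the right-hand sides. In \emph{Chomsky normal form} every right-hand side is $f(x_1,\dots,x_d)$ for a terminal $f$, or
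\begin{equation}\label{eq-cnf}
B(x_1,\dots,x_{i-1},C(x_i,\dots,x_j),x_{j+1},\dots,x_d)
\end{equation}
for nonterminals $B,C$. The latter is stored as the triple $(B,i,C)$. The \emph{depth} of such a TSLP is the depth of its derivation tree. We write $g(t)$ for the size of a smallest TSLP for $t$, and $G_\Sigma(n)$ for the maximum of $g(t)$ over the trees over $\Sigma$ of size at most $n$.

A \emph{part} of a tree $t$ is a nonempty connected set $U$ of nodes. Its \emph{root} is its topmost node. Its \emph{exits} are the nodes outside $U$ whose parent lies in $U$, and its \emph{rank} is the number of exits. Replacing the exits by parameters gives a pattern $\pat(U)$. A partition of $t$ into parts is determined by the set of their roots, and every set of nodes that contains the root of $t$ is the root set of a partition. A larger root set gives a finer partition.

A part $U$ is \emph{repeated} if $\pat(U)$ also occurs in $t$ at a node other than the root of $U$. Such an occurrence yields an injective map $\psi$ from $U$ to the nodes of $t$ that preserves labels and the relations ``$i$-th child of'', and has no fixed point. In particular, every part contained in a repeated part is repeated.

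For $\tau>0$ let $\Lambda_\Sigma(\tau)=\sum_{f\in\Sigma}\tau^{\rank(f)-1}$. Call $\Sigma$ \emph{branching} if it contains a constant and a symbol of rank at least two. Its \emph{growth rate} is then $\lambda(\Sigma)=\min_{\tau>0}\Lambda_\Sigma(\tau)>1$. We use the following classical fact \cite{MM78}, see also \cite[Section~VII.3]{FS09}. If $\Sigma$ is fixed and branching, and $s\to\infty$ through the numbers congruent to $1$ modulo the greatest common divisor of the ranks, then
\begin{equation}\label{eq-count}
\text{there are }\Theta(\lambda(\Sigma)^s s^{-3/2})\text{ trees of size $s$ over }\Sigma.
\end{equation}
Let $N_\Sigma(k,D)$ be the total size of all patterns over $\Sigma$ of size at most $k$ and rank at most $D$.

\begin{lemma}\label{lem-count}
Let $\Sigma$ contain a constant and a symbol of positive rank. For $k\ge1$, $D\ge2$ and $\tau>0$,
\[
N_\Sigma(k,D)\le k^2(D+1)\binom{k+D}{D}\max\{\tau,1/\tau\}^D\,\Lambda_\Sigma(\tau)^k .
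\]
\end{lemma}

\begin{proof}
A pattern of size $a$ and rank $d$ is determined by its preorder traversal. There are $\binom{a+d}{d}$ choices for the positions of the parameters. The labels $f_1,\dots,f_a$ satisfy $\sum_i(\rank(f_i)-1)=d-1$. Each such sequence contributes $\tau^{d-1}$ to $\Lambda_\Sigma(\tau)^a$, so there are at most $\tau^{1-d}\Lambda_\Sigma(\tau)^a$ of them. Now sum over $a$ and $d$, and use $\Lambda_\Sigma(\tau)\ge1$.
\end{proof}

\begin{lemma}\label{lem-lambda}
Let $\sigma\ge3$ and $r\ge2$.
\begin{enumerate}[(i)]
\item If $|\Sigma|\le\sigma$ and $r$ is the maximum of $2$ and the ranks in $\Sigma$, then $\Lambda_\Sigma(\tau)\le\lambda(\sigma,r)$ for some $\tau\in[\frac12,1]$.
\item Some branching alphabet with $\sigma$ symbols and maximal rank $r$ has growth rate $\lambda(\sigma,r)$.
\item We have $\sigma-1\le\lambda(\sigma,r)\le\sigma$, and $\lambda(\sigma,r)\to\sigma-1$ for fixed $\sigma$ and $r\to\infty$.
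\item The number $\rho_r\log\lambda(\sigma,r)$ is nondecreasing in $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r\le\sigma$, take $\tau=1$ for (i). For (ii) take one symbol of rank $r$, $r-1$ constants and $\sigma-r$ unary symbols. If $r>\sigma$, then $\Lambda_\Sigma(\tau)\le\tau^{r-1}+(\sigma-1)/\tau$ for $\tau\le1$. The right-hand side is the function $\Lambda$ of the alphabet with one symbol of rank $r$ and $\sigma-1$ constants. It attains its minimum $\lambda(\sigma,r)$ at $\tau^r=\frac{\sigma-1}{r-1}\in[2^{-r},1]$. This proves (i) and (ii).

For real $x\ge\sigma$ let $\theta(x)=\ln x+(1-\frac1x)\ln\frac{\sigma-1}{x-1}$. Then $\theta(\sigma)=\ln\sigma$, $\theta'(x)=-x^{-2}\ln\frac{x-1}{\sigma-1}\le0$, and $\theta(x)\to\ln(\sigma-1)$. This gives (iii).

We have $\rho_r=\frac r4+1+\frac1r$ for even $r$ and $\rho_r=\frac r4+1+\frac3{4r}$ for odd $r$. Hence $\rho_2=\rho_3$, and for $r\ge3$ we get $\rho_{r+1}-\rho_r\ge\frac3{20}$ and $\rho_r\le\frac{r+1}2$. This settles the step from $r$ to $r+1$ in (iv) for $r<\sigma$. For $r\ge\sigma$ we have $\theta(r)-\theta(r+1)\le\frac{\ln(r/2)}{r(r+1)}$, and therefore
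\[
\rho_{r+1}\theta(r+1)-\rho_r\theta(r)\ \ge\ \frac3{20}\ln2-\frac{\ln(r/2)}{2r}\ \ge\ \frac3{20}\ln 2-\frac1{4e}\ >\ 0.\qedhere
\]
\end{proof}

\section{Constructing a TSLP of asymptotically optimal size}

In this section $t$ is a tree over $\Sigma$ with $n\ge2$ nodes, and all symbols of $\Sigma$ have rank at most $r$, where $2\le r\le n$.

\subsection{Partitioning into small parts}

Let $k\ge1$. The \emph{greedy partition} of Kundu and Misra \cite{KM77} processes the nodes bottom-up and gives every node $v$ a \emph{residue} $y(v)\in\{1,\dots,k\}$. Sort the children of $v$ by their residues $y_1\le\dots\le y_d$, with ties broken from left to right. Let $j$ be maximal with $1+y_1+\dots+y_j\le k$, and let $y(v)$ be this sum. The first $j$ children are \emph{kept} in the part of $v$. The other children are \emph{cut}, that is, they become roots of parts. All parts have at most $k$ nodes, and no partition with this property has fewer parts \cite{KM77}.

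The worst case of this procedure is described by
\begin{equation}\label{eq-pi}
\pi(r,k)=\max_{2\le m\le r}\ \frac{r-m+2}{k+1+(r-m)\lceil k/m\rceil}.
\end{equation}
The choice $m=r$ gives $2/(k+1)$. Every denominator is at least $rk/m$, and the maximum of $m(r-m+2)$ is $r\rho_r$, attained at $m=\lfloor r/2\rfloor+1$. Hence
\begin{equation}\label{eq-pi-bounds}
1/k\le\pi(r,k)\le\min\{1,\rho_r/k\}.
\end{equation}

\begin{lemma}\label{lem-greedy}
If a tree has $n\ge1$ nodes, each with at most $r$ children, then its greedy partition has fewer than $\pi(r,k)\,n+1$ parts.
\end{lemma}

\begin{proof}
Write $\pi=\pi(r,k)$ and let $\varphi(y)=\min\{1,\pi y\}$. This function is nondecreasing and subadditive. We claim that at every node $v$, with the above notation,
\begin{equation}\label{eq-potential}
(d-j)+\varphi(y(v))\ \le\ \pi+\sum_{i=1}^d\varphi(y_i).
\end{equation}
Summing \eqref{eq-potential} over all nodes shows that fewer than $\pi n$ nodes are cut, which proves the lemma.

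If $j=d$ or $\pi y_{j+1}\ge1$, then every cut child contributes $1$ to the right-hand side, and \eqref{eq-potential} follows from subadditivity. Otherwise let $m=j+1\le d$. Then $\pi y_m<1$ and $y_1+\dots+y_m\ge k$. Since $\pi k\ge1$, we have $m\ge2$. Moreover $y_m\ge s:=\lceil k/m\rceil$, so $\pi s<1$. The right-hand side of \eqref{eq-potential} is at least $\pi(k+1)+(d-m)\pi s$, and the left-hand side is at most $d-m+2$. Their difference is thus at least
\[
\pi(k+1)-2-(d-m)(1-\pi s)\ \ge\ \pi(k+1)-2-(r-m)(1-\pi s),
\]
which is nonnegative by \eqref{eq-pi}.
\end{proof}

\subsection{Critical nodes}

The following is a weighted variant of the decomposition in \cite{GMT88}. Suppose that $W$ nodes of $t$ are marked, and let $W(v)$ be the number of marked nodes in the subtree rooted at $v$. For an integer $M\ge1$ let $\lev_M(v)=\lfloor W(v)/M\rfloor$ be the \emph{level} of $v$. A node is \emph{$M$-critical} if its level is positive and larger than the level of each of its children. Let $R_M$ consist of the root of $t$, the $M$-critical nodes, and their children.

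\begin{lemma}\label{lem-critical}
\begin{enumerate}[(i)]
\item The subtree rooted at $v$ contains at most $2W(v)/M$ nodes that are $M$-critical. Hence $|R_M|\le1+3rW/M$.
\item A part of the partition with root set $R_M$ is either a single $M$-critical node, or it contains fewer than $M$ marked nodes and has at most one exit. In the latter case the exit is $M$-critical.
\item For an integer $b\ge2$ we have $R_{bM}\subseteq R_M$, and every part for $R_{bM}$ contains fewer than $3b$ nodes that are $M$-critical.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A subtree whose root has level $0$ contains no critical node. We show by induction that it contains at most $2l-1$ of them if its root $v$ has level $l\ge1$. The levels of the children of $v$ sum to at most $l$. If $j$ of them are positive, then at most $2l-j$ critical nodes lie strictly below $v$. This suffices if $j\ge2$, and also if $v$ is not critical, since then $j\ge1$. If $v$ is critical and $j\le1$, then the levels of the children sum to at most $l-1$, and the total is at most $2(l-1)+1$. The bound on $|R_M|$ follows from $2(r+1)\le3r$.

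(ii) Critical nodes form singleton parts. Let $U$ be any other part, with root $v$. An exit of $U$ lies in $R_M$ and has a noncritical parent, so it is critical. If $v$ has level $0$, we are done. Otherwise follow children of the same level from $v$ until a critical node $u$ is reached. Then $u$ is an exit of $U$ and $W(v)-W(u)<M$. So $U$ has fewer than $M$ marked nodes. A second exit $u'$ would give $W(v)-W(u)\ge W(u')\ge M$.

(iii) Since $\lev_{bM}=\lfloor\lev_M/b\rfloor$, every $bM$-critical node is $M$-critical. Let $U$ be a part for $R_{bM}$ with more than one node. By (ii) it consists of a possibly empty path that leads to its exit, and of complete subtrees, and it has fewer than $bM$ marked nodes. Along the path, up to and including the exit, $\lev_M$ drops by at most $b$. So the path contains at most $b$ nodes that are $M$-critical. By (i), the subtrees contain fewer than $2b$.
\end{proof}

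\subsection{TreeCut}

Besides $t$, the algorithm {\sf TreeCut} takes a part size $k$ and a precision $p$, both in $\{1,\dots,n\}$.
\begin{enumerate}
\item Mark all nodes and form the partition with root set $R_{prk}$. Regard each of its parts as a tree and compute the greedy partition of this tree. Let $Q$ be the set of roots of all resulting parts.
\item Now mark only the nodes in $Q$. Let $L\ge1$ be minimal with $pr^L>|Q|$. Put $X_i=R_{pr^i}$ for $1\le i\le L$, and $X_0=Q\cup X_1$. Then $X_0\supseteq X_1\supseteq\dots\supseteq X_L$, and $X_L$ contains only the root of $t$. The parts for the root set $X_i$ are called \emph{$i$-parts}.
\item For every distinct pattern $s$ of a $0$-part, create a nonterminal with right-hand side $s$. It stands for all $0$-parts with this pattern. These rules form the \emph{dictionary}.
\item For $i=1,\dots,L$ and every $i$-part $U$ that is not an $(i-1)$-part, create a nonterminal. Its right-hand side arises from $\pat(U)$ by contracting every $(i-1)$-part in $U$ to its nonterminal. The nonterminal of the unique $L$-part is the start nonterminal.
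\end{enumerate}
The result is a TSLP for $t$. To reach Chomsky normal form, we introduce one nonterminal for each terminal and apply the next lemma to every rule of size at least two.

\begin{lemma}\label{lem-cnf}
Let $A\to s$ be a rule of rank $d$ such that $s$ consists of $|s|\ge2$ nonterminals of rank at most $R$, of which $j$ have positive rank. The rule can be replaced by $|s|-1$ rules of the form \eqref{eq-cnf} and of rank at most $R+d$, which derive $s$ from $A$ in depth at most $\min\{|s|-1,R+j\}$.
\end{lemma}

\begin{proof}
Contract the edges between nonterminals one at a time. Each contraction is a rule of the form \eqref{eq-cnf}. First contract, from left to right, the edges that lead to the nonterminals of rank $0$ in $s$. This takes depth at most $R$. Then contract the other $j-1$ edges in the postorder of their lower ends. Every new nonterminal stands for a node of $s$ together with the complete subtrees of some of its children, so its rank is at most $R+d$.
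\end{proof}

\begin{theorem}\label{thm-treecut}
Let $Z=(1+47/p)(\pi(r,k)\,n+1)+N_\Sigma(k,pr)$. The TSLP produced by {\sf TreeCut} has size at most $Z$. Its Chomsky normal form has size at most $2Z$ and depth at most $k+pr+7r\log_r n$. In both TSLPs all nonterminals have rank at most $(p+1)r$.
\end{theorem}

\begin{proof}
Write $\pi=\pi(r,k)$. By Lemma~\ref{lem-greedy}, Lemma~\ref{lem-critical}(i) and \eqref{eq-pi-bounds},
\[
|Q|\le\pi n+1+\frac{3n}{pk}\le(1+3/p)(\pi n+1).
\]
We have $|X_0|\le|Q|+3|Q|/p$. For $1\le i<L$ we have $pr^i\le|Q|$ and hence $|X_i|\le4|Q|/(pr^{i-1})$. The rules from step~4 therefore have total size at most
\begin{equation}\label{eq-levels}
\sum_{i=0}^{L-1}|X_i|\le(1+11/p)|Q|\le(1+47/p)(\pi n+1).
\end{equation}

Every $0$-part has at most $k$ nodes. By Lemma~\ref{lem-critical}(ii), a $1$-part with more than one node contains fewer than $pr$ nodes of $Q$ and has at most one exit. So it consists of at most $pr$ many $0$-parts, each of rank at most $pr$. A single node has rank at most $r$. Hence the dictionary has size at most $N_\Sigma(k,pr)$, even if we add a rule of size one for every terminal. As Lemma~\ref{lem-cnf} at most doubles the size of a rule, both size bounds follow.

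For depth and rank we apply Lemma~\ref{lem-cnf} to the three kinds of rules. A dictionary rule gives rank at most $r+pr$ and depth at most $k$, including the last step to a terminal. The rules from step~4 have rank at most one. The rule of a $1$-part gives rank at most $pr+1$ and depth less than $pr$. Finally, let $U$ be an $i$-part with $i\ge2$ that receives a rule. It contains fewer than $3r$ nodes that are $pr^{i-1}$-critical. Every other $(i-1)$-part in $U$ of positive rank has as its only exit one of these nodes or the exit of $U$. So the rule of $U$ contains fewer than $6r$ nonterminals of positive rank, all of rank at most $r$. It gives rank at most $r+1$ and depth at most $7r$. Since $L-1\le\log_r n$, the depth bound follows.
\end{proof}

\subsection{Running time and space consumption}

\begin{lemma}\label{lem-complexity}
{\sf TreeCut}, including the conversion to Chomsky normal form, can be implemented in time $O(n)$ and, alternatively, in space $O(\log n+\sqrt k\,\log(k+1)\log(prk))$. The latter is $O(\log n)$ if $k=1$ or if $k,pr\in O(\log n)$.
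\end{lemma}

\begin{proof}
We begin with the running time. For both markings, one bottom-up pass computes $W(v)$ and the largest value of $W$ at a child of $v$. After that, criticality can be tested in constant time for any $M$. The greedy partition takes linear time, since the kept children of a node can be found by repeated median selection \cite{KM77}. The patterns of the $0$-parts have $O(n)$ nodes in total, parameters included, and equal ones are identified in linear time by computing their minimal dag \cite{DST80}. From the tree in which all $(i-1)$-parts are contracted we obtain the rules of the $i$-parts and the next contracted tree in time $O(|X_{i-1}|)$. By \eqref{eq-levels} this sums to $O(n)$.

In Lemma~\ref{lem-cnf} we also need the position $i$ in each triple $(B,i,C)$. In the first phase, $i-1$ is the number of left siblings that are not nonterminals of rank $0$. In the second phase, it is the number of parameters in the subtrees of the left siblings. All these numbers are computed in linear time.

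For the space bound, note that $W(v)$ can be computed by a traversal. So membership in $R_M$ can be tested in logspace once the marking is given. The only difficulty is to compute the residues in step~1.

For a multiset $Y$ of positive integers, let $\kappa(Y)$ be the longest prefix of its nondecreasing ordering with sum less than $k$. Adding an element to $Y$ cannot bring a discarded element back into this prefix, so $\kappa(Y\cup\{y\})=\kappa(\kappa(Y)\cup\{y\})$. The multiset $\kappa(Y)$ has fewer than $\sqrt{2k}$ distinct values and can be stored in $O(\sqrt k\log(k+1))$ bits.

To compute $y(v)$, traverse the descendants of $v$ within its part for $R_{prk}$ depth-first. At every node, first visit the leftmost child with the most descendants in this part, and then the others from left to right. This order can be recomputed in logspace. For each node on the current path at which the first visit is finished, keep $\kappa(Y)$ on a stack, where $Y$ holds the residues of its finished children. Descending to a child other than the first at least halves the number of descendants. So the stack has $O(\log(prk))$ entries. A node $u$ is cut if and only if $y(u)$ and the residues of the siblings before it in the sorted order sum to at least $k$. Hence $Q$ can be computed within the space bound.

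Given $Q$, we can traverse any $i$-part and compare the patterns of two parts in logspace. A dictionary nonterminal is named by the root of the first $0$-part with its pattern, and a nonterminal from step~4 by $i$ and the root of its part. A nonterminal from Lemma~\ref{lem-cnf} is named by a rule and an edge $(u,v)$. In its triple $(B,i,C)$, the nonterminal $B$ comes from the preceding contraction of an edge leaving $u$, and $C$ from the last contraction of an edge leaving $v$. If there is no such contraction, we take the label of the node. All of this can be found in logspace.
\end{proof}

\subsection{Size of the TSLP produced by TreeCut}

We treat two settings together.
\begin{enumerate}[(A)]
\item The trees are over a fixed branching alphabet $\Sigma$ with $\sigma$ symbols and maximal rank $r$, and $\lambda=\lambda(\Sigma)$.
\item The trees have at most $\sigma$ labels of rank at most $r$, where $\sigma\ge3$ and $2\le r=o(\log_\sigma n)$, and $\lambda=\lambda(\sigma,r)$.
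\end{enumerate}

\begin{corollary}\label{cor-upper}
In both settings, {\sf TreeCut} computes for a tree of size $n$ a TSLP of size at most $(1+o(1))\rho_r n/\log_\lambda n$, and a TSLP in Chomsky normal form of size at most $(2+o(1))\rho_r n/\log_\lambda n$ and depth $O(r\log n/\log r)$. It works in linear time and, alternatively, in logspace. For fixed $0<\varepsilon\le1$, the ranks of the nonterminals can be bounded by $O(r/\varepsilon)$ at the cost of a factor $1+\varepsilon$ in the size.
\end{corollary}

\begin{proof}
In setting (B) let $\Sigma$ be the set of labels of the tree. By Lemma~\ref{lem-lambda}(iv) we may lower $r$ to the maximum of $2$ and the ranks in $\Sigma$. In both settings there is then a $\tau$ with $\Lambda_\Sigma(\tau)\le\lambda$ and $\max\{\tau,1/\tau\}=O(1)$.

Let $\eta=r/\log_\sigma n$, so that $1/\log n\le\eta=o(1)$. Choose integers $k$ and $p$ with
\[
(1-o(1))\log_\lambda n\le k\le(1-\eta^{1/3})\log_\lambda n,\qquad 1\le p\le\eta^{-1/2}.
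\]
Approximating the logarithms with $O(\log\log n)$ bits is enough for this choice. We have $k=O(\log n)$ and $pr\le\eta^{1/2}\log n$. Lemma~\ref{lem-count} with $D=\lceil\eta^{1/2}\log n\rceil$ and the estimate $\binom{k+D}{D}\le(e(k+D)/D)^D$ give, for small $\eta$,
\[
\log N_\Sigma(k,pr)\le\big(1-\eta^{1/3}+O(\eta^{1/2}\log(1/\eta))\big)\log n\le\log n-\tfrac12(\log n)^{2/3}.
\]
So $N_\Sigma(k,pr)=o(n/\log n)$. By \eqref{eq-pi-bounds}, the number $Z$ in Theorem~\ref{thm-treecut} is at most
\[
(1+47/p+o(1))\,\rho_r n/\log_\lambda n .
\]
Let $p\to\infty$ for the first statement and take $p=\lceil47/\varepsilon\rceil$ for the last one. The bounds on depth, rank, time and space follow from Theorem~\ref{thm-treecut} and Lemma~\ref{lem-complexity}.
\end{proof}

Since $Z$ is increasing in $n$, the same choice of $k$ and $p$ gives the size bounds for all trees with at most $n$ nodes.

\section{Lower bounds}\label{sec-lower}

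\subsection{Size}

A \emph{parsing} of a tree $t$ is a partition into parts each of which is a single node or repeated. Let $z(t)$ be the least number of parts in a parsing of $t$.

\begin{lemma}\label{lem-parsing}
If $\mc G$ is a TSLP for $t$, then $t$ has a parsing with at most $|\mc G|$ parts, and with at most $|\mc G|/2+1$ parts if $\mc G$ is in Chomsky normal form. The rank of each part is the rank of a symbol of $\mc G$.
\end{lemma}

\begin{proof}
Discard the nonterminals that cannot be reached from the start nonterminal. Number the rules $A_1\to s_1,A_2\to s_2,\dots$ such that $A_j$ occurs in $s_i$ only if $i<j$. Begin with the start nonterminal $A_1$, and in step $j$ rewrite exactly one occurrence of $A_j$. One exists, because rewriting deletes no other node. The final tree has $1+\sum_j(|s_j|-1)$ nodes, which is within the stated bounds.

Each of these nodes derives a set of nodes of $t$, and the nonempty sets form a partition into parts of the corresponding ranks. A terminal derives a single node. A node labelled $A_j$ was already present in step $j$, where a different occurrence of $A_j$ was rewritten. The two occurrences derive disjoint sets with the same pattern, so the part is repeated.
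\end{proof}

\begin{lemma}\label{lem-hard}
Fix $\varepsilon>0$, and let $\Sigma,r,m,s,q$ depend on $n$ such that
\[
2\le m\le r=o(\log n),\quad r-m+2=\Omega(r),\quad s=O(\log n),\quad rs\to\infty,\quad q^m\ge n^{1+\varepsilon}.
\]
Assume that $\Sigma$ contains a symbol $f$ of rank $r$ and that there are $q$ trees of size $s$ over $\Sigma$. Then some tree $t$ over $\Sigma$ of size at most $n$ satisfies
\[
z(t)\ge(1-o(1))\,\frac{r-m+2}{rs}\cdot n .
\]
\end{lemma}

\begin{proof}
Call the $q$ trees \emph{blocks}. Let $H\ge1$ be minimal with $\ell:=r^H\ge(\log n)^{1/3}$. Then $\ell\to\infty$ and $\ell\le\max\{r,(\log n)^{2/3}\}=o(\log n)$. A \emph{cell} is a complete $r$-ary tree of height $H$ whose inner nodes are labelled $f$ and whose $\ell$ leaves are replaced by blocks. Let $c$ be maximal with $c\equiv1\pmod{r-1}$ and $c\ell(s+2/r)\le n$. Then $c\ell=(1-o(1))n/s$. We obtain $t$ by substituting $c$ cells into a pattern of rank $c$ over $\{f\}$. Its size is $c\ell s+\frac{c\ell-1}{r-1}\le n$.

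A node has \emph{height} $i\in\{1,\dots,H\}$ if it lies $i$ edges above the root of a block. Its \emph{word} is the sequence of the $r^i$ blocks below it.

\medskip\noindent
{\em Claim 1.} The cells can be chosen such that the words of any two different nodes of the same height agree in fewer than $m$ positions.

\medskip\noindent
Choose the cells one after another, and draw the blocks of the new cell independently and uniformly. A violation consists of a node of the new cell (fewer than $\ell$ choices), another node of the same height in this or an earlier cell (at most $n$ choices), and a set of $m$ positions (at most $2^\ell$ choices). The two nodes have disjoint subtrees, so the violation has probability $q^{-m}$. Since $\ell2^\ell nq^{-m}<1$ for large $n$, some choice avoids all violations.

\medskip\noindent
{\em Claim 2.} A repeated part $U$ inside a cell contains at most $m-1$ blocks completely.

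\medskip\noindent
Suppose that $U$ contains $m\ge2$ blocks. Then its root $v$ has some height $i\ge1$. The map $\psi$ of a second occurrence sends each of these blocks to an equal complete subtree of $t$. The only subtrees of $t$ of size $s$ are the blocks of the cells, because every other subtree lies properly inside a block or properly contains one. So $\psi(v)\ne v$ has height $i$ too, and the words of $v$ and $\psi(v)$ agree in $m$ positions. This contradicts Claim~1.

\medskip\noindent
Now take a parsing of $t$ and intersect its parts with one cell. This gives a partition of the cell into single nodes and parts that are repeated in $t$. Let $a\le\ell/r$ be the number of these parts that contain a node of height $1$. A block that contains no root of a part lies completely in the part of its parent node. By Claim~2, this applies to at most $(m-1)a$ blocks. Every other block contains a whole part, which is not among the $a$ parts. So the cell is divided into at least
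\[
a+\ell-(m-1)a\ \ge\ \ell-(m-2)\frac\ell r\ =\ (r-m+2)\frac\ell r
\]
parts. All of them, except possibly the one at the root of the cell, are parts of the parsing of $t$. As $(r-m+2)\ell/r\to\infty$, the parsing has at least $(1-o(1))\,c\ell(r-m+2)/r$ parts.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-main}
For every fixed branching alphabet $\Sigma$ of maximal rank $r$,
\[
G_\Sigma(n)=(1+o(1))\cdot\rho_r\cdot\frac{n}{\log_{\lambda(\Sigma)}n}.
\]
If $\sigma\ge3$ and $2\le r=o(\log_\sigma n)$, then
\[
G(n,\sigma,r)=(1+o(1))\cdot\rho_r\cdot\frac{n}{\log_{\lambda(\sigma,r)}n}.
\]
For TSLPs in Chomsky normal form both formulas hold with $2\rho_r$ in place of $\rho_r$. All these bounds are attained by {\sf TreeCut} in linear time and, alternatively, in logspace.
\end{theorem}

\begin{proof}
The upper bounds are Corollary~\ref{cor-upper}. For the lower bounds fix $\varepsilon>0$, let $m=\lfloor r/2\rfloor+1$, and let $\lambda$ be as in setting (A) or (B). We claim that, for an integer
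\[
s=(1+2\varepsilon)\frac{\log_\lambda n}{m}+O(1),
\]
there are $q=\lambda^{(1-o(1))s}$ trees of size $s$ over an admissible alphabet that contains a symbol of rank $r$. Note that $s\to\infty$. In setting (A) the claim is \eqref{eq-count}. In setting (B) it suffices to consider three cases.
\begin{itemize}
\item If $\sigma$ and $r$ are constant, apply \eqref{eq-count} to the alphabet from Lemma~\ref{lem-lambda}(ii).
\item If $\sigma$ is constant and $r\to\infty$, then $\lambda\to\sigma-1\ge2$. One constant, one binary symbol and $\sigma-3$ unary symbols form an alphabet of growth rate $\sigma-1$. Apply \eqref{eq-count} to it and add a symbol of rank $r$.
\item If $\sigma\to\infty$, take a symbol of rank $r$, $\lfloor\frac{\sigma-1}2\rfloor$ unary symbols and equally many constants. There are $\lfloor\frac{\sigma-1}2\rfloor^s=\lambda^{(1-o(1))s}$ paths with $s$ nodes.
\end{itemize}
So $q^m\ge n^{1+\varepsilon}$ for large $n$. Since $m(r-m+2)=r\rho_r$, Lemma~\ref{lem-hard} yields a tree with
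\[
z(t)\ge\frac{1-o(1)}{1+2\varepsilon}\cdot\rho_r\cdot\frac{n}{\log_\lambda n}.
\]
Apply Lemma~\ref{lem-parsing} and let $\varepsilon\to0$.
\end{proof}

\begin{example}
Encode a forest of unranked trees with a fixed number $\sigma$ of labels by first children and next siblings, and record in each label which of the two exist. This is a bijection between nonempty forests and trees over an alphabet with $\Lambda(\tau)=\sigma(\tau^{-1}+2+\tau)$, and it preserves the size. So the worst-case TSLP size of these encodings is $(2+o(1))n/\log_{4\sigma}n$.
\end{example}

\subsection{Rank and depth}

In Corollary~\ref{cor-upper} the ranks of the nonterminals grow as $\varepsilon\to0$. This cannot be avoided, even for binary trees.

\begin{proposition}\label{prop-rank}
Fix a branching alphabet $\Sigma$ of maximal rank $2$ and a number $d\ge2$. There are trees over $\Sigma$ of size at most $n$ for which every TSLP with nonterminals of rank at most $d$ has size at least $(2+2^{1-d}/d-o(1))\,n/\log_{\lambda(\Sigma)}n$.
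\end{proposition}

\begin{proof}
Take the trees from the proof of Theorem~\ref{thm-main}, where now $r=m=2$. Intersect the parsing from Lemma~\ref{lem-parsing} with a cell. All resulting parts have rank at most $d$ and contain at most one complete block. For each block choose a part that contains it completely or has its root in it. These $\ell$ parts are distinct.

Suppose that a part contains a complete block and that its root has height $i$. Each of the $i$ subtrees that branch off the path from the root to this block contains a further block, and hence an exit. So $i\le d$. The $\ell/2^d-1$ nodes of height greater than $d$ therefore lie in other parts, which contain no complete block. If such a part contains $j$ of these nodes, then each of the $j+1$ subtrees hanging below them contains an exit, so $j<d$. Thus the cell is divided into at least $(1+2^{-d}/d)\ell-1$ parts. This improves the bound from Lemma~\ref{lem-hard} by the factor $1+2^{-d}/d$.
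\end{proof}

The depth of our TSLPs is optimal as well. The proof is the usual adversary argument for searching with edge queries, compare \cite{EKS16}.

\begin{proposition}\label{prop-depth}
For $2\le r<n$ there is a tree of size at most $n$, with two labels of rank at most $r$, for which every TSLP in Chomsky normal form has depth $\Omega(r\log n/\log r)$.
\end{proposition}

\begin{proof}
Take the largest complete $r$-ary tree of size at most $n$. Its height $H\ge1$ is $\Omega(\log_r n)$. The nodes of a derivation tree correspond to parts, and a rule of the form \eqref{eq-cnf} splits a part by removing one edge. Let the \emph{value} of a part be the largest number $(r-1)(i-1)+j$ such that the part contains a node of height $i\ge1$ and the complete subtrees of $j\ge1$ of its children. If there is no such node, the value is $0$. The whole tree has value $(r-1)H+1$, and a single node has value $0$.

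In every split, one of the two halves loses at most $1$ in value. This is trivial for $i=j=1$. If $j=1$ and $i\ge2$, then the same value is attained by $(i-1,r)$. If $j\ge2$, then the half with the node retains $j-1$ of the subtrees. So the depth exceeds $(r-1)H$.
\end{proof}

\section{Large ranks and large alphabets}

We now drop the assumption $r=o(\log_\sigma n)$. Note that $G(n,\sigma,r)$ is nondecreasing in each argument.

\begin{theorem}\label{thm-theta}
For $3\le\sigma\le n$ and $2\le r\le n$ we have $G(n,\sigma,r)=\Theta(\min\{n,rn/\log_\sigma n\})$. A TSLP in Chomsky normal form within this size bound and of depth $O(r\log n/\log r)$ can be computed in linear time and, alternatively, in logspace. All constants are absolute.
\end{theorem}

\begin{proof}
Run {\sf TreeCut} with $p=1$, where $\Sigma$ is the set of labels of the tree. If $r>\frac14\log_\sigma n$, take $k=1$, which gives size $O(n)$. Otherwise take $k=\lfloor\frac14\log_\sigma n\rfloor\ge r$. Lemma~\ref{lem-count} with $\tau=1$ gives
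\[
N_\Sigma(k,r)\le k^2(k+1)4^k\sigma^k\le k^2(k+1)n^{3/4},
\]
and $\pi(r,k)\le r/k$. Now apply Theorem~\ref{thm-treecut} and Lemma~\ref{lem-complexity}.

Theorem~\ref{thm-main} holds along every sequence with $r/\log_\sigma n\to0$. So there is an absolute constant $\delta>0$ such that $G(n,\sigma,r)=\Omega(rn/\log_\sigma n)$ whenever $r\le\delta\log_\sigma n$. If $r>\delta\log_\sigma n\ge2$, lower $r$ to $\lfloor\delta\log_\sigma n\rfloor$. If $\delta\log_\sigma n<2$, lower $r$ to $2$ and $\sigma$ to $\lfloor n^{\delta/2}\rfloor$, which is at least $3$ unless $n$ is bounded. In both cases we obtain $\Omega(n)$.
\end{proof}

For growing alphabets the leading constant is the function $\pi$ from \eqref{eq-pi}. We first show that Lemma~\ref{lem-greedy} is tight.

\begin{lemma}\label{lem-extremal}
Fix $r\ge2$ and $k\ge1$. There are unlabelled trees of size at most $n$, in which every node has $0$, $1$, $2$ or $r$ children, such that every partition into parts of at most $k$ nodes has at least $\pi(r,k)\,n-O(1)$ parts.
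\end{lemma}

\begin{proof}
For $k=1$ take a path. Let $k\ge2$. The terms in \eqref{eq-pi} do not increase for $m\ge k$, so the maximum is attained at some $m\le k$. Let $s=\lceil k/m\rceil$; then $2s\le k+1$. A \emph{gadget} is a root with $r$ paths attached. Of these, $m$ have $\lfloor k/m\rfloor$ or $s$ nodes each and $k$ nodes together, and the others have $s$ nodes each. So a gadget has $k+1+(r-m)s$ nodes. Form a chain of as many gadgets as fit, by making the root of each gadget an additional child of the top node of an $s$-node path in the previous one.

In the lowest gadget, the greedy partition cuts $r-m+1$ children of the root and gives the root the residue $k+1-s>s-1$. The parent of this root keeps the $s-1$ nodes of its own path below it and cuts the root, so its residue is $s$. The next gadget therefore behaves in the same way. We get $r-m+2$ parts per gadget, and the greedy partition is optimal \cite{KM77}.
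\end{proof}

\begin{theorem}\label{thm-linear}
Let $\sigma\to\infty$, let $r\ge2$ be arbitrary, and let $k=\lfloor\log_\sigma n\rfloor\ge1$. Assume that $k\to\infty$, or that $\sigma^k=o(n)$ and $n=o(\sigma^{k+1})$. Then
\[
G(n,\sigma,r)=(1+o(1))\,\pi(r,k)\,n .
\]
\end{theorem}

\begin{proof}
We may assume that $k$ is constant or tends to infinity, and that one of the following four cases holds.

\medskip\noindent
{\em Case 1: $r/k\to0$.} The choice $m=\lfloor r/2\rfloor+1$ in \eqref{eq-pi}, together with \eqref{eq-pi-bounds}, shows $\pi(r,k)\sim\rho_r/k$. As $\log\lambda(\sigma,r)\sim\log\sigma$, the claim follows from Theorem~\ref{thm-main}.

\medskip\noindent
{\em Case 2: $k\to\infty$ and $k/r\to\gamma$ with $0<\gamma<\infty$.} Let $F(\gamma)$ be the maximum of $1/s-\gamma/s^2$ over the integers $s\ge1$. The function $F$ is positive and $1$-Lipschitz. Let $s_0>\gamma$ attain the maximum.

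We first show $\pi(r,k)\to F(\gamma)$. For any $m$ and $s=\lceil k/m\rceil$ we have $r-m\le r-k/s$. So the term for $m$ in \eqref{eq-pi} is at most
\[
\frac{r-m}{k+(r-m)s}+\frac2k\ \le\ \frac{r-k/s}{rs}+\frac2k\ \le\ F(k/r)+\frac2k .
\]
For $m=\lceil k/s_0\rceil$ it is at least $(r-m+2)/(rs_0+1)$, which tends to $F(\gamma)$.

Fix $p$ and a small $\varepsilon>0$, and run {\sf TreeCut} with part size $\lfloor(1-\varepsilon)k\rfloor$. Since $k=o(\log n)$, Lemma~\ref{lem-count} with $\tau=1$ bounds the dictionary by $2^{O(k)}n^{1-\varepsilon}=o(n)$. Hence $G(n,\sigma,r)/n\le(1+47/p)F((1-\varepsilon)\gamma)+o(1)$.

For the lower bound apply Lemma~\ref{lem-hard} with $s=s_0$, $m=\lceil(1+2\varepsilon)k/s_0\rceil$, and the $q=\lfloor\frac{\sigma-1}2\rfloor^{s_0}$ paths from the proof of Theorem~\ref{thm-main}. Its hypotheses hold as soon as $(1+2\varepsilon)\gamma<s_0$. With Lemma~\ref{lem-parsing} we get $G(n,\sigma,r)/n\ge1/s_0-(1+2\varepsilon)\gamma/s_0^2-o(1)$. Now let $p\to\infty$ and $\varepsilon\to0$.

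\medskip\noindent
{\em Case 3: $k$ and $r$ are constant.} For every fixed $p$ the dictionary has size $O(\sigma^k)=o(n)$. So the upper bound follows from Theorem~\ref{thm-treecut}.

For the lower bound take $q=\lfloor\sigma/4\rfloor$ symbols of each of the ranks $0,1,2,r$, and label the nodes of the tree from Lemma~\ref{lem-extremal} independently and uniformly. This tree has $O(n)$ parts $U$ with $k+1$ nodes, and each has at most $n$ candidate maps $\psi$ for a second occurrence. Such a map has no cycle: either it changes all depths by the same nonzero amount, or $U$ and $\psi(U)$ are disjoint. So the $k+1$ pairs $(u,\psi(u))$ form disjoint paths, and $\psi$ preserves labels with probability at most $q^{-(k+1)}$.

Hence some labelling has only $O(n^2/\sigma^{k+1})=o(n)$ repeated parts with $k+1$ nodes. Every node of a larger repeated part lies in one of these. So in any parsing the parts with more than $k$ nodes cover $o(n)$ nodes. Split them into single nodes. Lemma~\ref{lem-extremal} then shows $z(t)\ge\pi(r,k)n-o(n)$, and Lemma~\ref{lem-parsing} applies.

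\medskip\noindent
{\em Case 4: $r/k\to\infty$.} The choice $m=\max\{2,k\}$ shows that $\pi(r,k)\to1$, and that $\pi(Ck,k)\ge1-1/C$ for every integer $C\ge2$. For fixed $C$, Cases 2 and 3 give $n\ge G(n,\sigma,r)\ge G(n,\sigma,Ck)\ge(1-1/C-o(1))n$. Let $C\to\infty$.
\end{proof}

The assumption $\sigma\to\infty$ is needed. For constant $\sigma$ and $r=\lceil\log^2n\rceil$ the formula would give $(1-o(1))n$, which the next bound rules out.

\begin{proposition}\label{prop-bounded}
$G(n,\sigma,r)\le(1-\frac1{8\sigma})n+2\sigma^2r$.
\end{proposition}

\begin{proof}
Let $t$ have $n\ge2$ nodes, $i$ of them inner nodes. The edges to first children form disjoint paths, so they contain a matching with at least $i/2$ edges. There are at most $\sigma^2r$ patterns of size two. Hence $g(t)\le n-i/2+2\sigma^2r$, which suffices if $i\ge n/(4\sigma)$.

Otherwise pair the inner nodes of each label at random, leaving at most one of them unpaired. If the two nodes of a pair have equal leaves at $a$ child positions, then a rule for this common pattern saves $a-1$. Consider a label that occurs $\nu$ times and a child position at which $l$ of these nodes have a leaf. Two given nodes are paired with probability at least $1/\nu$, so on average at least $l^2/(2\sigma\nu)-1/2$ pairs have equal leaves there. Over the at most $\sigma r$ choices of label and position, the numbers $\nu$ sum to $n-1$ and the numbers $l$ to $n-i$. By the Cauchy--Schwarz inequality, some pairing saves at least
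\[
\frac{(n-i)^2}{2\sigma n}-\frac{\sigma r}2-\frac i2\ \ge\ \frac n{8\sigma}-\frac{\sigma r}2.\qedhere
\]
\end{proof}

\section{Future work}

In two parts of the linear range we have determined $G(n,\sigma,r)$ only up to a constant factor: for bounded $\sigma$ with $r=\Omega(\log n)$, and for $n=\Theta(\sigma^k)$ with fixed $k$ and $r$. By Proposition~\ref{prop-bounded}, the first of them requires a different formula. For alphabets with only two symbols our lower bounds cover only the case of fixed rank.

By Proposition~\ref{prop-rank}, a fixed bound on the ranks of the nonterminals increases the leading constant for binary trees. It would be interesting to know this constant as a function of the bound, and to know the constants for top dags and for the conversion of formulas into circuits from \cite{GHJLN}. We also do not know whether the optimal constant can be reached in $\mathsf{TC}^0$, as the bound $O(n/\log n)$ can \cite{GL19}.

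\end{document}
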